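\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Div}{div}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rr}{\mathbf r}
\newcommand{\HS}{{\mathbf S_2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\even}{{\rm even}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Robin eigenvalue clusters on hemispheres]{Robin eigenvalue clusters on hemispheres: rough coefficients and the sharp rate of convergence}
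\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pushnitski and Wigman found the limiting distribution of eigenvalues in the clusters of the Robin Laplacian on the 2-dimensional hemisphere, for a $C^1$ Robin coefficient. We establish the limit law in every dimension, for every integrable coefficient (and every finite measure) whose negative part has relative form bound less than one. For Lipschitz coefficients with non-zero even part, the Wasserstein distance from the $\ell$'th cluster to the limit has exact order $\ell^{-1/2}$. For odd coefficients, we find a different limit, given by the singular values of weighted Hankel matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Robin eigenvalues}
Let $n\geq2$, let $\Omega$ be the upper half of the unit sphere $S^n$, and let $\Sigma=\partial\Omega=S^{n-1}$ be the equator, with surface measure $dx$. The Robin problem
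\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_{\rm n}u+\sigma u=0\ \text{ on }\Sigma,
\]
where $\partial_{\rm n}$ is the outward normal derivative, corresponds to the quadratic form
\[
h[\sigma](u)=\int_\Omega\abs{\nabla u}^2+\int_\Sigma\abs{u}^2d\sigma,\qquad u\in C^\infty(\overline\Omega).
\]
We allow $\sigma=\sigma_+-\sigma_-$ to be a finite real measure, and identify a function $\sigma$ with the measure $\sigma\,dx$. We call $\sigma$ \emph{admissible} if, for some $0<a<1$ and $b\geq0$,
\begin{equation}\label{adm}
\int_\Sigma\abs{u}^2d\sigma_-\leq a\,h[\sigma_+](u)+b\norm{u}^2_{L^2(\Omega)},\qquad u\in C^\infty(\overline\Omega).
\end{equation}
This is the usual condition for defining an operator as a form sum. There is no restriction on $\sigma_+$. By the Sobolev trace inequalities, \eqref{adm} holds if $\sigma_-\in L^{n-1}(\Sigma)$ and $n\geq3$, or if $\sigma_-\in L^p(\Sigma)$, $p>1$, and $n=2$.

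Let $\lambda_1(\sigma)\leq\lambda_2(\sigma)\leq\cdots$ be the min-max values of $h[\sigma]$. They are the eigenvalues of the Robin Laplacian whenever the form is closable, and in particular for all admissible $\sigma\in L^1(\Sigma)$. For $\sigma=0$ we obtain the Neumann eigenvalues
\[
E_\ell=\ell(\ell+n-1),\quad \ell\geq0,\qquad\text{with multiplicities}\quad d_\ell=\binom{\ell+n-1}{n-1}.
\]
Put $L_\ell=d_0+\dots+d_{\ell-1}$. The \emph{Robin--Neumann gaps} of the $\ell$'th cluster and their distribution are
\[
g_{\ell,i}=\lambda_{L_\ell+i}(\sigma)-E_\ell,\quad 1\leq i\leq d_\ell,
\qquad
\mu_\ell[\sigma]=\frac1{d_\ell}\sum_{i=1}^{d_\ell}\delta_{g_{\ell,i}}.
\]
Clusters are thus defined by the index; for rough $\sigma$ we do not assume that they are separated.

\subsection{Main results}
Let $\sigma_\even(x)=\frac12(\sigma(x)+\sigma(-x))$, and let $\mathbb B$ be the unit ball of $\R^{n-1}$. For $\sigma\in L^1(\Sigma)$ define the probability measure $\mu[\sigma]$ on $\R$ by
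\[
\int f\,d\mu[\sigma]=\frac1{\abs{\Sigma}\abs{\mathbb B}}\int_\Sigma\int_{\mathbb B}
f\biggl(\frac{4\sigma_\even(x)}{\pi\sqrt{1-\abs{\xi}^2}}\biggr)d\xi\,dx.
\]
Pushnitski and Wigman \cite[Theorem 1.2]{PW} proved that
\begin{equation}\label{law}
\lim_{\ell\to\infty}\frac1{d_\ell}\sum_{i=1}^{d_\ell}f(g_{\ell,i})=\int f\,d\mu[\sigma]
\end{equation}
when $n=2$, $\sigma\in C^1$, and $f\in C_0^\infty(\R)$ vanishes at the origin. Our first result removes these restrictions. We use the Wasserstein distance
\[
W(\mu,\mu')=\sup\Bigl\{\Bigl|\int f\,d\mu-\int f\,d\mu'\Bigr|:\ f\text{ is $1$-Lipschitz}\Bigr\}.
\]

\begin{theorem}\label{thm.law}
Let $n\geq2$ and let $\sigma$ be admissible.
\begin{enumerate}
\item[(i)] If $\sigma\in L^1(\Sigma)$, then $W(\mu_\ell[\sigma],\mu[\sigma])\to0$. Equivalently, \eqref{law} holds for every continuous $f$ with $\abs{f(y)}\leq C(1+\abs{y})$.
\item[(ii)] If $\sigma$ is a finite measure whose absolutely continuous part has density $\sigma_{\rm ac}$, then $\mu_\ell[\sigma]\to\mu[\sigma_{\rm ac}]$ weakly.
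\end{enumerate}
\end{theorem}

The equivalence in (i) is \cite[Theorem 6.9]{Villani}. Our second result gives the exact rate of convergence, for a class of coefficients which contains that of \cite{PW}.

\begin{theorem}\label{thm.rate}
Let $n\geq2$ and $\sigma\in L^\infty(\Sigma)$. If $\sigma_\even$ is Lipschitz, then
\[
W(\mu_\ell[\sigma],\mu[\sigma])\leq C\ell^{-1/2},\qquad \ell\geq1.
\]
If $\sigma_\even\neq0$, then, whatever its smoothness, there is $c>0$ such that
\[
W(\mu_\ell[\sigma],\mu[\sigma])\geq c\,\ell^{-1/2}\qquad\text{for all large $\ell$.}
\]
\end{theorem}

\subsection{Odd $\sigma$}
If $\sigma$ is odd, then $\mu[\sigma]=\delta_0$, and \cite[Section 1.3]{PW} asks what happens after a further rescaling. It turns out that the gaps should be left unscaled, and the normalisation of the sum should be changed. Let $m_\ell\asymp\ell^{n-2}$ be the dimension of the space of spherical harmonics of degree $\ell$ on $\Sigma$. For $Q\in{\rm O}(n)$ let
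\[
\sigma_Q(\varphi)=\sigma\bigl(Q(\cos\varphi,\sin\varphi,0,\dots,0)\bigr)=\sum_{k\in\mathbb Z}\wh\sigma_Q(k)e^{ik\varphi}
\]
be the restriction of $\sigma$ to a great circle. Consider the weighted Hankel matrix
\[
\cH_Q=\Bigl\{\sqrt{\beta_p\beta_q}\;\wh\sigma_Q(2p+2q+1)\Bigr\}_{p,q\geq0},\qquad \beta_p=4^{-p}\binom{2p}{p}.
\]
Since $\sum_{p+q=N}\beta_p\beta_q=1$, its Hilbert--Schmidt norm for odd $\sigma$ is given by
\begin{equation}\label{HSH}
\norm{\cH_Q}_{\HS}^2=\frac1{4\pi}\int_{-\pi}^\pi\sigma_Q(\varphi)^2d\varphi .
\end{equation}
We write $dQ$ for the Haar probability measure, and $s_1\geq s_2\geq\cdots$ for singular values.

\begin{theorem}\label{thm.odd}
Let $\sigma$ be odd. Assume that $\sigma\in L^2(\Sigma)$ if $n=2$, and that $\sigma$ is continuous if $n\geq3$. Then $-C\leq g_{\ell,i}\leq0$ for all large $\ell$ and all $i$. For every continuous $f$ vanishing near the origin,
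\begin{equation}\label{oddlaw}
\lim_{\ell\to\infty}\frac1{m_\ell}\sum_{i=1}^{d_\ell}f(g_{\ell,i})=\int_{{\rm O}(n)}\Tr f(-\cH_Q^*\cH_Q)\,dQ.
\end{equation}
For $n=2$ the gaps converge individually: with $\cH=\cH_I$, for every $j\geq1$,
\[
\lim_{\ell\to\infty}g_{\ell,2j-1}=\lim_{\ell\to\infty}g_{\ell,2j}=-s_j(\cH)^2.
\]
\end{theorem}

By \eqref{HSH}, this limit is non-trivial for every $\sigma\neq0$.

\subsection{Discussion}
Taking $f(y)=y$ in Theorem~\ref{thm.law}(i), we see that the mean gap in a single cluster tends to $2\abs{\Omega}^{-1}\int_\Sigma\sigma\,dx$ for every admissible $\sigma\in L^1$.

The condition $a<1$ in \eqref{adm} cannot be replaced by semiboundedness of $h[\sigma]$. In Appendix~\ref{app.B} we construct, for each $n\geq4$, a function $\sigma\in L^1$ which satisfies \eqref{adm} with $a=1$ and for which \eqref{law} fails. We do not settle the case $a=1$ for $n=2,3$. Nor do we claim that Lipschitz regularity is necessary in Theorem~\ref{thm.rate}.

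Let $n=2$ and let $\sigma$ be an odd trigonometric polynomial of degree $d$. By \cite[Theorem 1.3]{PW}, at most $d+1$ gaps in a high cluster are non-zero. In this case $\cH$ is anti-triangular of rank $(d+1)/2$, so Theorem~\ref{thm.odd} shows that this number is exactly $d+1$.

\subsection{Related results}
The closest work is \cite{PW}; the case $n=2$ with constant $\sigma>0$ was treated earlier by Rudnick and Wigman \cite{RW}. It is remarked in \cite{PW}, without proof, that for $n=2$ one could allow Lipschitz $f$, and $\sigma\in L^p$ with $p>1$. From \cite{PW} we take the operator $V_\ell[\sigma]$ and the idea of decoupling one Neumann eigenspace by a form inequality.

For Euclidean domains, the mean gap over the whole spectrum was found by Rudnick, Wigman and Yesha \cite{RWY}. Frank and Larson \cite{FL} extended this to Lipschitz domains, with $\sigma\in L^p$, $p>2(n-1)$, and $\sigma_-$ bounded.

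Limit laws for clusters go back to Weinstein \cite{W}, who considered smooth potentials; for odd potentials on spheres see Guillemin \cite{G}. Gaussian beams are a standard tool in that setting, see \cite{U,TV}. The matrices to which they lead us resemble those of Kac, Murdock and Szeg\H o \cite{KMS}. The two parts of Theorem~\ref{thm.law} parallel the extensions of Szeg\H o's theorem on Toeplitz matrices to $L^1$ symbols and to measures, due to Tyrtyshnikov and Zamarashkin \cite{ZT,TZ}.

\section{Definitions and key steps of the proof}

\subsection{Summary}
There are two main steps. Theorem~\ref{thm.V} describes the eigenvalues of the first order perturbation $V_\ell[\tau]$ for a Lipschitz function $\tau$, with the sharp remainder. Theorem~\ref{thm.comp} compares these eigenvalues with the gaps for $\sigma$. Its error depends on $\sigma-\tau$ only through the total variation, which is what allows us to reach $L^1$.

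\subsection{Notation and preliminaries}
We write $\norm{\rho}_1$ for the total variation of a measure $\rho$. The \emph{index} of a quadratic form is the maximal dimension of a subspace on which it is negative definite. The number $N_\sigma(\lambda)$ of $\lambda_i(\sigma)<\lambda$ is the index of $h[\sigma]-\lambda\norm{\cdot}^2$. For a Hermitian matrix $V$, we denote by $\lambda_i(V)$ its eigenvalues in non-decreasing order, and by $N(t;V)$ the number of those less than $t$. We often use that a non-negative form with trace $\kappa$ is at most $\delta\norm{\cdot}^2$ on a subspace of codimension at most $\kappa/\delta$.

Let $\cY_k\subset L^2(\Sigma)$ be the space of spherical harmonics of degree $k$, let $\Pi_k$ be the projection onto it, and put $\cK=\sum k\Pi_k$. We have $m_k=\dim\cY_k=d_k-d_{k-2}$, where $d_{-1}=d_{-2}=0$. By the addition theorem,
\begin{equation}\label{add}
\text{the form }\int_\Sigma\abs{\phi}^2d\rho\text{ on }\cY_k\text{ has trace }m_k\rho(\Sigma)/\abs{\Sigma}.
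\end{equation}
Put $\KK_\ell=\{k:0\leq k\leq\ell,\ k\equiv\ell\}$; all congruences are modulo $2$. The space $\cE_\ell=\bigoplus_{k\in\KK_\ell}\cY_k$ has dimension $d_\ell$. It consists of the restrictions to $\Sigma$ of homogeneous polynomials of degree $\ell$.

\subsection{Neumann eigenspaces}
Use the coordinates $(\theta,x)\in[0,\pi/2]\times\Sigma$ on $\Omega$, where $\theta$ is the polar angle. The \emph{$k$'th sector} is the closed span of the functions $\psi(\theta)Y(x)$ with $Y\in\cY_k$. The $\ell$'th Neumann eigenspace is spanned by $\psi_{\ell,k}(\theta)Y(x)$ with $k\in\KK_\ell$ and $Y\in\cY_k$. We normalise $\psi_{\ell,k}$ in $L^2(\sin^{n-1}\theta\,d\theta)$ so that $A_{\ell,k}:=\psi_{\ell,k}(\pi/2)>0$, and set $A_{\ell,k}=0$ for $k\notin\KK_\ell$.

Write $\lambda=E_\nu=\nu(\nu+n-1)$ with real $\nu\geq0$. In the $k$'th sector, the solution of $-\Delta u=\lambda u$ regular at the pole has radial part
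\[
\psi(\theta)=\sin^k\theta\ {}_2F_1\bigl(\tfrac{k-\nu}2,\tfrac{k+\nu+n-1}2;k+\tfrac n2;\sin^2\theta\bigr).
\]
The boundary value of the radial Neumann Green function is $\psi(\pi/2)/\psi'(\pi/2)$. Put $\gamma(y)=\Gamma(\frac{y+1}2)/\Gamma(\frac y2+1)$. The connection formula \cite[15.3.6]{AS} and the reflection formula for $\Gamma$ give
\begin{equation}\label{Rk}
\begin{split}
R_k(\lambda):=\sum_{j\geq0}\frac{A_{j,k}^2}{E_j-\lambda}
&=\tfrac12\gamma(k-\nu-1)\gamma(k+\nu+n-2)\\
&=-\tfrac12\cot\bigl(\tfrac\pi2(\nu-k)\bigr)\gamma(\nu-k)\gamma(k+\nu+n-2).
\end{split}
\end{equation}
Taking residues, we find
\begin{equation}\label{Alk}
A_{\ell,k}^2=\frac{2\ell+n-1}{\pi}\gamma(\ell-k)\gamma(\ell+k+n-2),\qquad k\in\KK_\ell.
\end{equation}
For $y\geq-1/2$ we have $\gamma(y)\asymp(y+1)^{-1/2}$, $\gamma(y)=\sqrt{2/(y+1)}\,(1+O(\frac1{y+1}))$ and $\gamma'(y)/\gamma(y)=O(1)$. Put
\[
G(y)=\frac4{\pi\sqrt{1-y^2}},\qquad G_k=G\Bigl(\frac{k}{\ell+1}\Bigr).
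\]
Then, for $\ell\geq1$, $k\in\KK_\ell$ and $j=\ell+1-k$,
\begin{equation}\label{AG}
A_{\ell,k}^2=G_k\bigl(1+O(1/j)\bigr),\qquad A_{\ell,k}^2\asymp G_k\asymp\sqrt{\ell/j}.
\end{equation}

\subsection{The operator $V_\ell[\sigma]$}
Let $A=\sum_kA_{\ell,k}\Pi_k$. We identify the $\ell$'th Neumann eigenspace isometrically with $\cE_\ell$, so that the eigenfunction corresponding to $\phi\in\cE_\ell$ has boundary value $A\phi$. For a finite real measure $\sigma$, let $V_\ell[\sigma]$ be the operator in $\cE_\ell$ with the form $\int_\Sigma\abs{A\phi}^2d\sigma$. Since $\abs{A\phi}^2$ is even, $V_\ell[\sigma]$ depends only on the even part of $\sigma$. By \eqref{add} and \eqref{AG},
\begin{equation}\label{Vb}
\Tr V_\ell[\abs{\sigma}]\leq Cd_\ell\norm{\sigma}_1,\qquad \norm{V_\ell[\sigma]}\leq C\sqrt\ell\,\norm{\sigma}_\infty .
\end{equation}

\begin{theorem}\label{thm.V}
If $\sigma_\even$ is Lipschitz, then, uniformly in $1$-Lipschitz functions $f$,
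\[
\frac1{d_\ell}\Tr f(V_\ell[\sigma])=\int f\,d\mu[\sigma]+O(\ell^{-1/2}).
\]
\end{theorem}

\begin{lemma}\label{lma.sing}
Let $\rho\geq0$ be a finite singular measure and let $\delta>0$. Then $V_\ell[\rho]$ has $o(d_\ell)$ eigenvalues greater than $\delta$.
\end{lemma}

\subsection{Comparison of the gaps with the eigenvalues of $V_\ell$}
Let $I_\ell=[E_{\ell-1/2},E_{\ell+1/2}]$. The endpoints of this interval lie at a distance between $\ell$ and $C\ell$ from $E_\ell$.

\begin{theorem}\label{thm.comp}
Let $\sigma$ be admissible, let $\tau\in L^\infty(\Sigma)$ be real, and put $\rho=\sigma-\tau$. There are constants $C_1,C_2$, depending only on $n$ and $a$, such that, with
\[
\zeta=C_1\bigl(\abs{\rho}+\ell^{-1/2}(1+\norm{\tau}_\infty)\abs{\tau}\bigr),\qquad p=C_1\ell^{n-2}\norm{\rho}_1,
\]
the following holds for all large $\ell$. For every $\lambda=E_\ell+t\in I_\ell$,
\begin{equation}\label{count}
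N(t;V_\ell[\tau+\zeta])-p\leq N_\sigma(\lambda)-L_\ell\leq N(t;V_\ell[\tau-\zeta])+p.
\end{equation}
Moreover,
\begin{equation}\label{ell1}
\sum_{i=1}^{d_\ell}\bigl|g_{\ell,i}-\lambda_i(V_\ell[\tau])\bigr|\leq C_2d_\ell\norm{\zeta}_1.
\end{equation}
\end{theorem}

\subsection{Proof of Theorems~\ref{thm.law} and \ref{thm.rate}}
Since $G(\abs{\xi})$ is integrable over $\mathbb B$, we have
\begin{equation}\label{cont}
W(\mu[\tau],\mu[\tau'])\leq C\norm{\tau-\tau'}_1,\qquad \tau,\tau'\in L^1(\Sigma).
\end{equation}

\emph{Theorem~\ref{thm.law}(i).}
For a Lipschitz function $\tau$, we combine \eqref{ell1}, Theorem~\ref{thm.V} and \eqref{cont} to get
\[
\limsup_{\ell\to\infty}W(\mu_\ell[\sigma],\mu[\sigma])\leq C\norm{\sigma-\tau}_1.
\]
Here $C$ does not depend on $\tau$, so the right hand side can be made arbitrarily small.

\emph{Theorem~\ref{thm.law}(ii).}
Given $\delta>0$, choose a Lipschitz $\tau$ with $\norm{\sigma_{\rm ac}-\tau}_1\leq\delta^2$. For large $\ell$, the measure $\zeta$ is the sum of a fixed singular measure and a measure of mass at most $C\delta^2$. By Lemma~\ref{lma.sing} and \eqref{Vb}, we have $V_\ell[\zeta]\leq2\delta$ on a subspace of codimension at most $C\delta d_\ell$. Also $p=o(d_\ell)$. Hence \eqref{count} gives, for fixed $t$ and large $\ell$,
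\[
\frac{N(t-2\delta;V_\ell[\tau])}{d_\ell}-C\delta\leq\mu_\ell[\sigma]\bigl((-\infty,t)\bigr)\leq\frac{N(t+2\delta;V_\ell[\tau])}{d_\ell}+C\delta.
\]
Let $\ell\to\infty$ and then $\delta\to0$. By Theorem~\ref{thm.V} and \eqref{cont}, the middle term converges to $\mu[\sigma_{\rm ac}]((-\infty,t))$ whenever $t$ is not an atom of $\mu[\sigma_{\rm ac}]$.

\emph{Theorem~\ref{thm.rate}.}
Take $\tau=\sigma$, so that $p=0$ and $\norm{\zeta}_\infty=O(\ell^{-1/2})$. The upper bound follows from \eqref{ell1} and Theorem~\ref{thm.V}. Next, \eqref{count} and \eqref{Vb} show that $\abs{g_{\ell,i}}\leq C_3\sqrt\ell$ for large $\ell$. If $\sigma_\even\neq0$, then $\mu[\sigma](\{\abs{y}>t\})\geq ct^{-2}$ for large $t$. The $1$-Lipschitz function $f(y)=(\abs{y}-C_3\sqrt\ell)_+$ therefore satisfies
\[
\int f\,d\mu_\ell[\sigma]=0,\qquad \int f\,d\mu[\sigma]\geq\int_{C_3\sqrt\ell}^\infty\frac{c\,dt}{t^2}=\frac{c}{C_3\sqrt\ell}.
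\]
This is the lower bound.\qed

\subsection{The structure of the rest of the paper}
Section~\ref{sec.V} proves Theorem~\ref{thm.V} and Lemma~\ref{lma.sing}, apart from a one-dimensional estimate deferred to Appendix~\ref{app.A}. Section~\ref{sec.res} contains resolvent estimates. They are used in Section~\ref{sec.comp} to prove Theorem~\ref{thm.comp}, and in Section~\ref{sec.odd} to prove Theorem~\ref{thm.odd}.

\section{The eigenvalues of $V_\ell[\sigma]$}\label{sec.V}

\subsection{Overview}
We reduce $V_\ell[\sigma]$ to operators on great circles and split the range of $k$ into windows. Freezing $G_k$ on each window would cost a factor $\log\ell$ in Theorem~\ref{thm.V}. We replace $G_k$ by a linear function instead. The result is a first order differential operator whose unitary group is explicit. In this section, constants may depend on the sup norm and the Lipschitz constant of $\sigma$, but not on $f$ or $Q$.

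\subsection{Gaussian beams}
Equip $\T=\R/2\pi\mathbb Z$ with the measure $d\varphi/2\pi$, and put $e_k=e^{ik\varphi}$ and $D=-i\,d/d\varphi$. Fix $Q\in{\rm O}(n)$, write $s=\sigma_Q$, and let $(\varrho\cos\varphi,\varrho\sin\varphi)$ be the first two coordinates of $Q^{-1}x$. The functions
\[
Y_k(x)=\abs{\Sigma}^{-1/2}\pi_{\abs{k}}(\varrho)e^{ik\varphi},\quad k\in\mathbb Z,\qquad
\pi_k(\varrho)=\frac{\varrho^k}{\sqrt{\mathcal M(k)}},\quad \mathcal M(k)=\frac{\Gamma(k+1)\Gamma(\frac n2)}{\Gamma(k+\frac n2)},
\]
are orthonormal, since $\mathcal M(k)$ is the mean of $\varrho^{2k}$ over $\Sigma$. Also $Y_k\in\cY_{\abs{k}}$. Let $U:L^2(\T)\to L^2(\Sigma)$ be the isometry with $Ue_k=Y_k$. As $\cY_k$ is irreducible under ${\rm O}(n)$, Schur's lemma gives
\begin{equation}\label{schur}
\Tr(\Pi_kB)=m_k\int_{{\rm O}(n)}\jap{BY_k,Y_k}\,dQ,\qquad k\geq0,
\end{equation}
for every bounded operator $B$ in $L^2(\Sigma)$.

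\begin{lemma}\label{lma.beam}
If $\sigma$ is Lipschitz and $k\geq0$, then
\begin{equation}\label{beam}
\norm{\sigma Y_k-U(se_k)}\leq C(k+1)^{-1/2},\qquad \norm{(\cK-k)\sigma Y_k}\leq C.
\end{equation}
If $\sigma$ is also even, $V=A\sigma A$, $k\in\KK_\ell$ and $j=\ell+1-k$, then
\begin{equation}\label{column}
\norm{VY_k-G_kU(se_k)}\leq CG_k\bigl(j^{-3/4}+(k+1)^{-1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\abs{\sigma(x)-s(\varphi)}^2\leq C(1-\varrho^2)$ and
\[
\int_\Sigma(1-\varrho^2)\abs{Y_k}^2dx=1-\frac{\mathcal M(k+1)}{\mathcal M(k)}\leq\frac C{k+1}.
\]
So in the first estimate we may replace $\sigma$ by $s(\varphi)$. For $0\leq k\leq k'$, the mean of $\pi_k\pi_{k'}$ is at least $\mathcal M(k')/\mathcal M(k)\geq1-C(k'-k)/(k+1)$. It follows that the mean of $(\pi_k-\pi_{\abs{k+p}})^2$ is at most $C\abs{p}/(k+1)$ for all $p\in\mathbb Z$; this is trivial when $\abs{p}\geq(k+1)/2$. By orthogonality in $\varphi$,
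\[
\norm{s(\varphi)Y_k-U(se_k)}^2\leq\frac C{k+1}\sum_p\abs{p}\abs{\wh s(p)}^2\leq\frac C{k+1}.
\]

The second estimate is clear for $k=0$. For $k\geq1$, use $-\Delta_\Sigma=\cK(\cK+n-2)$ to write
\[
(\cK+k+n-2)(\cK-k)\sigma Y_k=-\nabla\sigma\cdot\nabla Y_k-\Div(Y_k\nabla\sigma).
\]
After applying $(\cK+k+n-2)^{-1}$, each term on the right has norm at most $\norm{\nabla\sigma}_\infty$.

Finally, for $k'\equiv\ell$, $k'\geq0$, we have
\[
\abs{A_{\ell,k'}-A_{\ell,k}}\leq CA_{\ell,k}\,j^{-3/4}\abs{k'-k}.
\]
For $\abs{k'-k}\leq j/2$ this follows from \eqref{AG}, even with $j^{-1}$ in place of $j^{-3/4}$. Otherwise use $\norm{A}\leq C\ell^{1/4}\leq CA_{\ell,k}j^{1/4}$. As $\sigma$ is even, $\sigma Y_k$ has components only in degrees $k'\equiv\ell$. The second estimate in \eqref{beam} now gives $\norm{VY_k-A_{\ell,k}^2\sigma Y_k}\leq CG_kj^{-3/4}$. The first one and \eqref{AG} then yield \eqref{column}.
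\end{proof}

\subsection{Aside on Lipschitz functions of operators}
Let $V$ and $M$ be self-adjoint, with $V$ bounded, and let $Z$ be a finite rank operator with $\Ran Z^*\subset\Dom M$. For every $1$-Lipschitz $f$,
\begin{equation}\label{doi}
\norm{f(V)Z-Zf(M)}_{\HS}\leq\norm{VZ-ZM}_{\HS}.
\end{equation}
This is a standard fact \cite{BS}. It follows from the joint spectral theorem for the commuting operators of left multiplication by $V$ and right multiplication by $M$ in the Hilbert--Schmidt class.

\subsection{A model operator on the circle}
For $k_0,\alpha\in\R$ and a smooth real function $s$ on $\T$, put
\begin{equation}\label{model}
X(k)=1+\alpha(k-k_0),\qquad M=\tfrac12\bigl(sX(D)+X(D)s\bigr).
\end{equation}
The operator $M$ is essentially self-adjoint on $C^\infty(\T)$; see Appendix~\ref{app.A}, where we also prove the following estimate.

\begin{proposition}\label{prp.model}
For every $C_0\geq1$ there are $C$ and $J_0$ with the following property. Let $J\geq J_0$, $w=J^{5/7}$ and $C_0^{-1}\leq\alpha J\leq C_0$. Assume that $\norm{s}_\infty+\norm{s'}_\infty+J^{-1}\norm{s''}_\infty\leq C_0$. Let $\chi\in C^2(\R)$ be real, supported in $\abs{k-k_0}\leq C_0w$, with $\abs{\chi^{(p)}}\leq C_0w^{-p}$ for $p=0,1,2$. Then for every $1$-Lipschitz $f$,
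\[
\biggl|\sum_{k\equiv\ell}\chi(k)^2\Bigl(\jap{f(M)e_k,e_k}-\int_\T f(X(k)s)\frac{d\varphi}{2\pi}\Bigr)\biggr|\leq CwJ^{-4/7}.
\]
\end{proposition}

If $\alpha=0$, then $M=s$ and the left hand side vanishes.

\subsection{Proof of Theorem~\ref{thm.V}}
We may assume that $\sigma$ is even, $f(0)=0$ and $\ell$ is large. Let $V=A\sigma A$. We first show that, uniformly in $Q$,
\begin{equation}\label{goal}
\sum_{k\in\KK_\ell}m_k\Bigl(\jap{f(V)Y_k,Y_k}-\int_\T f(G_ks)\frac{d\varphi}{2\pi}\Bigr)=O(\ell^{n-3/2}).
\end{equation}

\emph{Step 1: windows.}
Fix $\vartheta\in C_0^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\vartheta(y-i)^2=1$. Fix also smooth functions with $\vartheta_0^2+\vartheta_1^2=1$, where $\vartheta_0=0$ on $[\frac23,\infty)$ and $\vartheta_1=0$ on $(-\infty,\frac13]$. The squares of the \emph{inner} and \emph{outer windows}
\[
\vartheta_0(k/\ell)\,\vartheta(k/\sqrt\ell-i),\qquad \vartheta_1(k/\ell)\,\vartheta\bigl((\ell+1-k)^{2/7}-i\bigr),\qquad i\in\mathbb Z,
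\]
sum to one for $0\leq k\leq\ell$. We insert this partition into \eqref{goal}.

Let $i_0$ be a large constant. The windows with $i<i_0$ involve only those $k$ with $k\leq i_0\sqrt\ell$ or $\ell+1-k\leq i_0^{7/2}$. By \eqref{column}, the $k$'th term of \eqref{goal} is $O(m_kG_k)$. So these windows contribute $O(\ell^{n-3/2})$.

Now take a non-zero window with $i\geq i_0$, and define
\begin{align*}
&\text{inner:}&k_0&=i\sqrt\ell,&J&=\ell+1-k_0,&w&=\sqrt\ell,&\alpha&=0;\\
&\text{outer:}&k_0&=\ell+1-J,&J&=i^{7/2},&w&=J^{5/7},&\alpha&=\frac{k_0}{(\ell+1)^2-k_0^2}\asymp\frac1J.
\end{align*}
On the window, $\abs{k-k_0}\leq Cw$, $k\asymp k_0$ and $\ell+1-k\asymp J$. Put
\[
G_*=G\Bigl(\frac{k_0}{\ell+1}\Bigr),\qquad\delta=J^{-4/7}+k_0^{-1/2}.
\]
Then $1/w\leq C\delta$. By Taylor's formula, $G_k=G_*(X(k)+O(\delta))$ on the window: the relative error is $O(\ell^{-1/2})$ for an inner window and $O(w^2/J^2)$ for an outer one.

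Let $\chi(k)$ be the window multiplied by $(m_k/\ell^{n-2})^{1/2}$. For $k\geq1$, the number $m_k$ is a polynomial in $k$ of degree $n-2$. Since $w\leq Ck_0$, we get $\abs{\chi^{(p)}}\leq Cw^{-p}$ for $p\leq2$.

\emph{Step 2: comparison with the model.}
The function $s$ is Lipschitz and $\pi$-periodic. Mollifying at scale $1/J$, we obtain a smooth $\pi$-periodic $\tilde s$ with
\[
\norm{s-\tilde s}_\infty\leq C/J,\qquad\norm{\tilde s'}_\infty\leq C,\qquad\norm{\tilde s''}_\infty\leq CJ.
\]
Let $M$ be as in \eqref{model}, with $\tilde s$ in place of $s$. Write $X$ for $X(D)$, and $\chi$ for the operator which multiplies $e_k$ by $\chi(k)$ if $k\equiv\ell$ and by zero otherwise. Applying \eqref{column} to each of the $O(w)$ non-zero columns, we get
\[
\norm{VU\chi-G_*U\tilde sX\chi}_{\HS}\leq CG_*\delta\sqrt w.
\]
Next,
\[
\tilde sX\chi-\chi M=[\tilde s,X\chi]+\tfrac12\chi[X,\tilde s].
\]
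Since $[X,\tilde s]=-i\alpha\tilde s'$, the last term has Hilbert--Schmidt norm $O(\alpha\sqrt w)$. The Fourier coefficients $c_p$ of $\tilde s$ vanish for odd $p$, so
\[
\norm{[\tilde s,X\chi]}_{\HS}^2=\sum_{p}\abs{c_p}^2\sum_{k\equiv\ell}\bigl|(X\chi)(k+p)-(X\chi)(k)\bigr|^2\leq\frac Cw\sum_pp^2\abs{c_p}^2\leq\frac Cw.
\]
Thus $Z=U\chi$ satisfies $\norm{VZ-ZG_*M}_{\HS}\leq CG_*\delta\sqrt w$ and $\norm{Z}_{\HS}\leq C\sqrt w$. By \eqref{doi} and the Cauchy--Schwarz inequality,
\[
\biggl|\sum_{k\equiv\ell}\chi(k)^2\bigl(\jap{f(V)Y_k,Y_k}-\jap{f(G_*M)e_k,e_k}\bigr)\biggr|\leq CG_*\delta w.
\]

\emph{Step 3: summation over the windows.}
Apply Proposition~\ref{prp.model} (or the remark after it) to the $1$-Lipschitz function $f(G_*y)/G_*$, and use $G_*X(k)\tilde s=G_ks+O(G_*\delta)$. We find that the window contributes $O(\ell^{n-2}G_*\delta w)$ to \eqref{goal}. By bounded overlap, the total over the windows is at most
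\[
C\ell^{n-2}\sum_{j=1}^{\ell+1}\sqrt{\frac\ell j}\,\Bigl(j^{-4/7}+(\ell+2-j)^{-1/2}\Bigr)\leq C\ell^{n-3/2},
\]
because $\frac12+\frac47>1$. This proves \eqref{goal}.

\emph{Step 4: passing to the integral.}
Put $F(y)=\abs{\Sigma}^{-1}\int_\Sigma f(y\sigma)dx$; its Lipschitz constant is at most $\norm{\sigma}_\infty$. Averaging \eqref{goal} over $Q$ and using \eqref{schur}, we obtain
\[
\frac1{d_\ell}\Tr f(V_\ell[\sigma])=\sum_{k\in\KK_\ell}\frac{m_k}{d_\ell}F(G_k)+O(\ell^{-1/2}).
\]
On the other hand, $\int f\,d\mu[\sigma]=\int_0^1F(G(y))\,d(y^{n-1})$. Let $y_k=(d_k/d_\ell)^{1/(n-1)}$. The intervals $[y_{k-2},y_k]$, $k\in\KK_\ell$, partition $[0,1]$. The $k$'th interval has mass $m_k/d_\ell$ with respect to $d(y^{n-1})$ and lies within $C/\ell$ of $k/(\ell+1)$. On it,
\[
\abs{G(y)-G_k}\leq C\min\bigl\{\ell^{-1}(1-y)^{-3/2},\,(1-y)^{-1/2}\bigr\}.
\]
The integral of the right hand side over $[0,1]$ is $O(\ell^{-1/2})$, which completes the proof.\qed

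\subsection{Proof of Lemma~\ref{lma.sing}}
We may assume that $\rho$ is even. Let $0<\kappa<1/16$. As $\rho$ is singular, there is a real homogeneous polynomial $P$ of some even degree $2j$ with
\[
\int_\Sigma(1-P)^2dx+\int_\Sigma P^2d\rho\leq\kappa.
\]
By \eqref{add}, on a subspace of $\cE_{\ell-2j}$ of codimension at most $C\sqrt\kappa\,d_\ell$ we have
\[
\norm{(1-P)\phi}^2+\int_\Sigma\abs{P\phi}^2d\rho\leq\sqrt\kappa\,\norm{\phi}^2.
\]
On this subspace $\norm{P\phi}\geq\frac12\norm{\phi}$. Since $d_{\ell-2j}/d_\ell\to1$, the functions $\psi=P\phi$ form a subspace of $\cE_\ell$ of codimension at most $C\sqrt\kappa\,d_\ell+o(d_\ell)$, on which $\int\abs{\psi}^2d\rho\leq4\sqrt\kappa\norm{\psi}^2$.

The operator $A$ is invertible on $\cE_\ell$, and $\Tr A^2\leq Cd_\ell$. So $A^2\leq\kappa^{-1/4}$ on a subspace of codimension at most $C\kappa^{1/4}d_\ell$. Hence $V_\ell[\rho]\leq4\kappa^{1/4}$ on a subspace of codimension at most $C\kappa^{1/4}d_\ell+o(d_\ell)$. It remains to let $\kappa\to0$.\qed

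\section{Resolvent estimates on the equator}\label{sec.res}

\subsection{The reduced resolvent}
For $\ell\geq1$, $k\geq0$ and $\lambda\in I_\ell$, put
\[
R_k^\perp(\lambda)=\sum_{j\neq\ell}\frac{A_{j,k}^2}{E_j-\lambda},\qquad r_k=\frac1{\sqrt{(\ell+k)(1+\abs{\ell-k})}},\qquad\rr=\sum_kr_k\Pi_k.
\]
It is immediate that, for each fixed $\Lambda$,
\begin{equation}\label{rk}
r_k\leq\ell^{-1/2},\qquad A_{\ell,k}^2\leq C\ell r_k,\qquad\sum_{k\leq\Lambda\ell}m_kr_k\leq C_\Lambda\ell^{n-2}.
\end{equation}

\begin{lemma}\label{lma.R}
There is $C_*=C_*(n)$ such that $\abs{R_k^\perp(\lambda)}\leq C_*r_k$ for all $k\geq0$ and $\lambda\in I_\ell$.
\end{lemma}

\begin{proof}
The function $R_k^\perp$ is increasing on $I_\ell$, so it suffices to consider $\nu=\ell\pm\frac12$. There $\abs{R_k}\leq Cr_k$, by the first formula in \eqref{Rk} if $k>\ell$, and by the second if $k\leq\ell$. The omitted term satisfies $A_{\ell,k}^2/\abs{E_\ell-\lambda}\leq Cr_k$ by \eqref{rk}.
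\end{proof}

\subsection{The Birman--Schwinger principle}
Let $T$ denote restriction to $\Sigma$, and put $\wt T=\rr^{-1/2}T$. As $T$ maps $H^1(\Omega)$ into $H^{1/2}(\Sigma)$, the operator $\wt T:H^1(\Omega)\to L^2(\Sigma)$ is bounded. Let $\mathcal D\subset H^1(\Omega)$ be the orthogonal complement of the $\ell$'th Neumann eigenspace. For $\lambda\in I_\ell$, let $B_\lambda$ be the bounded operator in the Hilbert space $\mathcal D$ which represents the form
\[
q_\lambda(u)=h[0](u)-\lambda\norm{u}^2_{L^2(\Omega)}.
\]
It is invertible and has index $L_\ell$. Expanding in Neumann eigenfunctions and using Lemma~\ref{lma.R}, we find
\[
\wt R:=\wt TB_\lambda^{-1}\wt T^*=\sum_kr_k^{-1}R_k^\perp(\lambda)\Pi_k,\qquad\norm{\wt R}\leq C_*.
\]

\begin{lemma}\label{lma.BS}
Let $S$ be self-adjoint in $L^2(\Sigma)$, with $\norm{S}<1/C_*$. Then $B_\lambda+\wt T^*S\wt T$ is invertible, has index $L_\ell$, and
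\[
\wt T(B_\lambda+\wt T^*S\wt T)^{-1}\wt T^*=\wt R(I+S\wt R)^{-1}.
\]
The statement about the index remains true if $\mathcal D$ is replaced by its part in the sectors $k\leq k_1$, for any $k_1\geq\ell$.
\end{lemma}

\begin{proof}
For $0\leq\kappa\leq1$, the operator $I+\kappa S\wt R$ is invertible, and hence so is $B_\lambda+\kappa\wt T^*S\wt T$. The index is constant along this norm continuous path. The formula is the resolvent identity. The same argument applies to the smaller space, which contains all Neumann eigenfunctions with eigenvalues below $E_\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm.comp}}\label{sec.comp}

In this section $C$ depends only on $n$ and $a$. The threshold for $\ell$ may also depend on $\sigma$ and $\tau$. We abbreviate $\rho[u]=\int_\Sigma\abs{u}^2d\rho$.

\subsection{A three-term decomposition}
Put $\eta=(1-a)/(1+a)$, so that $(1+\eta)a=1-\eta$. Multiplying \eqref{adm} by $1+\eta$, we get
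\begin{equation}\label{coerc}
h[\sigma-\eta\abs{\sigma}](u)\geq\eta\,h[0](u)-2b\norm{u}^2.
\end{equation}
Let $\Lambda=2/\sqrt\eta$. Write $u\in C^\infty(\overline\Omega)$ as $u=u_0+u_1+u_2$, where $u_0$ is the projection onto the $\ell$'th Neumann eigenspace and $u_2$ is the component in the sectors $k>\Lambda\ell$. The three terms are smooth, and mutually orthogonal both in $L^2(\Omega)$ and for $h[0]$. The functions $Tu_1$ and $Tu_2$ are orthogonal in $L^2(\Sigma)$.

For any real measure $\omega$ and $0<\eps\leq1$,
\[
\bigl|\omega[\phi+\psi]-\omega[\phi]\bigr|\leq\eps\abs{\omega}[\phi]+\frac2\eps\abs{\omega}[\psi].
\]
We use this twice, with different choices of the main term. For $\omega=\tau$ take $\phi=u_0$, $\psi=u_1+u_2$ and $\eps=8C_*\ell^{-1/2}(1+\norm{\tau}_\infty)$. For $\omega=\rho$ take $\phi=u_2$, $\psi=u_0+u_1$ and $\eps=\eta$. If $C_1\geq\max\{8C_*,4/\eta\}$ and $\lambda=E_\ell+t$, we obtain
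\begin{align}
h[\sigma](u)-\lambda\norm{u}^2&\geq(\tau-\zeta)[u_0]-t\norm{u_0}^2+q_\lambda(u_1)-e(u_1)+q'(u_2),\label{low}\\
h[\sigma](u)-\lambda\norm{u}^2&\leq(\tau+\zeta)[u_0]-t\norm{u_0}^2+q_\lambda(u_1)+e(u_1)\quad\text{if }u_2=0,\label{up}
\end{align}
where
\begin{align*}
e(u_1)&=\frac{\sqrt\ell}{4C_*}\norm{Tu_1}^2+\frac4\eta\abs{\rho}[u_1],\\
q'(u_2)&=q_\lambda(u_2)+(\rho-\eta\abs{\rho})[u_2]-\frac{\sqrt\ell}{4C_*}\norm{Tu_2}^2.
\end{align*}

\subsection{Proof of \eqref{count}}
First consider $u_2$. Its expansion involves only Neumann eigenvalues $E_j$ with $j>\Lambda\ell$, so $h[0](u_2)\geq\Lambda^2\ell^2\norm{u_2}^2$. By Cauchy--Schwarz and \eqref{Rk} with $\nu=0$,
\[
\norm{Tu_2}^2\leq\sup_{k>\Lambda\ell}R_k(0)\;h[0](u_2)\leq C\ell^{-1}h[0](u_2).
\]
We also have $\rho-\eta\abs{\rho}\geq\sigma-\eta\abs{\sigma}-2\abs{\tau}$. For large $\ell$ we have $\lambda+2b\leq2\ell^2$ and $\norm{\tau}_\infty\leq\sqrt\ell$, and so \eqref{coerc} gives
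\[
q'(u_2)\geq\bigl(\eta-2\Lambda^{-2}-C\ell^{-1/2}\bigr)h[0](u_2)\geq0.
\]

Next consider $u_1$. The form $\phi\mapsto\frac4\eta\abs{\rho}[\rr^{1/2}\phi]$ on $\bigoplus_{k\leq\Lambda\ell}\cY_k$ has trace at most $C\ell^{n-2}\norm{\rho}_1$, by \eqref{add} and \eqref{rk}. Moreover, $\sqrt\ell\norm{Tu_1}^2\leq\norm{\wt Tu_1}^2$. Therefore, if $C_1$ is large enough,
\[
e(u_1)\leq\frac1{2C_*}\norm{\wt Tu_1}^2
\]
on a subspace of codimension at most $p$. We apply Lemma~\ref{lma.BS} with $S=\pm(2C_*)^{-1}I$. It shows that the index of $q_\lambda-e$ is at most $L_\ell+p$, and the index of $q_\lambda+e$ is at least $L_\ell-p$. Both forms are $H^1$-continuous on the sectors $k\leq\Lambda\ell$, so restricting them to smooth functions does not change the index.

Finally, the forms in $u_0$ in \eqref{low} and \eqref{up} have indices $N(t;V_\ell[\tau\mp\zeta])$. Adding up the indices gives \eqref{count}.

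\subsection{Proof of \eqref{ell1}}
Put
\[
F(t)=\#\{i:g_{\ell,i}<t\},\qquad F_0(t)=N(t;V_\ell[\tau]),\qquad F_\pm(t)=N(t;V_\ell[\tau\pm\zeta]).
\]
The left hand side of \eqref{ell1} equals $\int\abs{F-F_0}dt$. Note that $F(t)$ is $N_\sigma(E_\ell+t)-L_\ell$ truncated to $[0,d_\ell]$, and that $F_+\leq F_0\leq F_-$. Write $I_\ell-E_\ell=[t_-,t_+]$. On this interval, \eqref{count} gives $\abs{F-F_0}\leq F_--F_++p$. Hence, by \eqref{Vb},
\[
\int_{t_-}^{t_+}\abs{F-F_0}dt\leq2\Tr V_\ell[\zeta]+C\ell p\leq Cd_\ell\norm{\zeta}_1.
\]

It remains to control the gaps which leave $[t_-,t_+]$. For large $\ell$ we have $\norm{V_\ell[\tau]}\leq\ell/2$, while $\abs{t_\pm}\geq\ell$. An eigenvalue of $V_\ell[\tau\pm\zeta]$ beyond $t_\pm$ has thus moved by at least $\ell/2$, and the total movement is $\Tr V_\ell[\zeta]$. So both $F_-(t_-)$ and $d_\ell-F_+(t_+)$ are at most $2\ell^{-1}\Tr V_\ell[\zeta]$. By \eqref{count},
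\begin{equation}\label{escape}
N_\sigma(E_{\ell-1/2})\leq L_\ell+C\ell^{n-2}\norm{\zeta}_1,\qquad N_\sigma(E_{\ell+1/2})\geq L_{\ell+1}-C\ell^{n-2}\norm{\zeta}_1.
\end{equation}
In particular, $\abs{F-F_0}\leq C\ell^{n-2}\norm{\zeta}_1$ outside $[t_-,t_+]$.

Now use the first inequality in \eqref{escape} for $\ell-1$ and the second for $\ell+1$. As $\norm{\zeta}_1$ is bounded in $\ell$ and $d_{\ell\pm1}\asymp\ell^{n-1}$, we get $N_\sigma(E_{\ell-3/2})\leq L_\ell$ and $N_\sigma(E_{\ell+3/2})\geq L_{\ell+1}$ for large $\ell$. Thus $\abs{g_{\ell,i}}\leq C\ell$ for all $i$, and $F-F_0$ vanishes for $\abs{t}>C\ell$. The integral of $\abs{F-F_0}$ outside $[t_-,t_+]$ is therefore at most $C\ell^{n-1}\norm{\zeta}_1$.\qed

\section{Odd coefficients: proof of Theorem~\ref{thm.odd}}\label{sec.odd}

\subsection{Notation and setup}
Let $\norm{\sigma}_*$ be the $L^2$ norm if $n=2$, and the sup norm if $n\geq3$. Put $S=\rr^{1/2}\sigma\rr^{1/2}$. Then
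\begin{equation}\label{S}
\norm{S}\leq C\ell^{-1/2}\norm{\sigma}_*.
\end{equation}
For $n\geq3$ this follows from \eqref{rk}. For $n=2$, note that $r_k^{1/2}\leq\ell^{-1/4}(1+\abs{\ell-k})^{-1/4}$. Treat positive and negative frequencies separately, shift them by $\mp\ell$, and use $H^{1/4}(\T)\subset L^4(\T)$. This gives $\norm{\rr^{1/2}}_{L^2\to L^4}\leq C\ell^{-1/4}$, and \eqref{S} follows by H\"older's inequality.

Define two operators from $\cE_\ell$ to $L^2(\Sigma)$ by
\[
\Xi=\rr^{1/2}\sigma A=S\rr^{-1/2}A,\qquad K_\ell=\sum_{k>\ell,\ k\not\equiv\ell}R_k(E_\ell)^{1/2}\Pi_k\sigma A.
\]
Here $0<R_k(E_\ell)\leq Cr_k$ by \eqref{Rk}. By \eqref{rk} and \eqref{S},
\begin{equation}\label{K}
\norm{\Xi}+\norm{K_\ell}\leq C\norm{\sigma}_*.
\end{equation}

\begin{lemma}\label{lma.odd}
For large $\ell$, uniformly in $1\leq i\leq d_\ell$,
\[
g_{\ell,i}=-s_i(K_\ell)^2\bigl(1+O(1/\ell)\bigr).
\]
\end{lemma}

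\begin{proof}
Let $t_0=1+2\sup_\ell\norm{K_\ell}^2$ and $\lambda=E_\ell+t$, with $\abs{t}\leq t_0$. The form $h[\sigma]$ is continuous on $H^1(\Omega)$, and $V_\ell[\sigma]=0$. By \eqref{S}, Lemma~\ref{lma.BS} applies to the restriction of $h[\sigma]-\lambda\norm{\cdot}^2$ to $\mathcal D$. Taking the Schur complement, we find
\begin{equation}\label{fesh}
N_\sigma(\lambda)-L_\ell=N(t;\mathcal V),\qquad\mathcal V=-\Xi^*\wt R(I+S\wt R)^{-1}\Xi.
\end{equation}
Expand the inverse in a Neumann series. The operator $S$ reverses parity and $\wt R$ preserves it, while the range of $\Xi$ lies in the degrees $k\not\equiv\ell$. So the terms with an odd number of factors $S$ vanish, and
\[
\mathcal V=-\Xi^*\wt R\,\Xi-\Xi^*\wt RZ\wt R\,\Xi,\qquad Z=S\wt RS+S\wt RS\wt RS\wt RS+\cdots,\qquad\norm{Z}=O(1/\ell).
\]
For $k\not\equiv\ell$ we have $R_k^\perp=R_k$. Since $\nu-\ell=O(\abs{t}/\ell)$, the two formulas in \eqref{Rk} give, uniformly in such $k$,
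\[
R_k(\lambda)=R_k(E_\ell)\bigl(1+O(1/\ell)\bigr)\quad(k>\ell),\qquad R_k(\lambda)=O(r_k\abs{t}/\ell)\quad(k<\ell).
\]
Together with \eqref{K} and $\wt R^2\leq C_*\abs{\wt R}$, this yields
\[
-(1+\kappa)K_\ell^*K_\ell-\kappa\abs{t}\leq\mathcal V\leq-(1-\kappa)K_\ell^*K_\ell+\kappa\abs{t},\qquad\kappa=C/\ell.
\]
For $0<t\leq t_0$, \eqref{fesh} now gives $N_\sigma(\lambda)-L_\ell=d_\ell$, so all gaps are non-positive. For $-t_0\leq t<0$ it gives
\[
\#\Bigl\{i:s_i(K_\ell)^2>\tfrac{1+\kappa}{1-\kappa}\abs{t}\Bigr\}\leq N_\sigma(\lambda)-L_\ell\leq\#\Bigl\{i:s_i(K_\ell)^2>\tfrac{1-\kappa}{1+\kappa}\abs{t}\Bigr\}.
\]
Both sides vanish at $t=-t_0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.odd}}
The bound $-C\leq g_{\ell,i}\leq0$ follows from Lemma~\ref{lma.odd} and \eqref{K}.

Suppose first that $\sigma$ is an odd polynomial of degree $d$. Then $\Pi_{k'}\sigma\Pi_k=0$ for $\abs{k-k'}>d$, and so, for large $\ell$,
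\[
K_\ell=\sum_{\substack{p,q\geq0\\2p+2q+1\leq d}}R_{\ell+2q+1}(E_\ell)^{1/2}A_{\ell,\ell-2p}\,\Pi_{\ell+2q+1}\sigma\Pi_{\ell-2p}.
\]
Since $\gamma(2p)=\sqrt\pi\beta_p$, formulas \eqref{Rk} and \eqref{Alk} show that $R_{\ell+2q+1}(E_\ell)A_{\ell,\ell-2p}^2\to\beta_p\beta_q$. By \eqref{beam}, for fixed $j$ we have $\Pi_{k+j}\sigma Y_k=\wh\sigma_Q(j)Y_{k+j}+O(k^{-1/2})$. Hence, uniformly in $Q$,
\[
K_\ell Y_{\ell-2p}=\sum_q(\cH_Q)_{qp}Y_{\ell+2q+1}+o(1),\qquad K_\ell^*Y_{\ell+2q+1}=\sum_p\overline{(\cH_Q)_{qp}}\,Y_{\ell-2p}+o(1).
\]
Using \eqref{schur} and $m_{\ell-2p}/m_\ell\to1$, we obtain
\begin{equation}\label{Klaw}
\frac1{m_\ell}\Tr f(-K_\ell^*K_\ell)\to\int_{{\rm O}(n)}\Tr f(-\cH_Q^*\cH_Q)\,dQ
\end{equation}
for $f(y)=y^j$, $j\geq1$. The operators $K_\ell$ are uniformly bounded and have rank $O(m_\ell)$. By the Weierstrass theorem, \eqref{Klaw} extends to all continuous $f$ vanishing near the origin.

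In the general case, approximate $\sigma$ by odd polynomials in $\norm{\cdot}_*$. By \eqref{K} and \eqref{HSH}, the singular values of $K_\ell$ and $\cH_Q$ change by at most a constant times the error of approximation, uniformly in $\ell$ and $Q$. Comparing with one fixed polynomial, we see that for each $\eps>0$ only $O(m_\ell)$ singular values of $K_\ell$, and $O(1)$ of $\cH_Q$, exceed $\eps$. Since $f$ is locally uniformly continuous and vanishes near the origin, \eqref{Klaw} passes to the limit. For the same reason, the factors $1+O(1/\ell)$ in Lemma~\ref{lma.odd} do not affect the limit. This proves \eqref{oddlaw}.

If $n=2$, then $m_\ell=2$ and $\sigma_Q(\varphi)=\sigma_I(\varphi_0\pm\varphi)$, so the singular values of $\cH_Q$ do not depend on $Q$. By \eqref{oddlaw}, if $y>0$ is not a singular value of $\cH$, the number of gaps below $-y^2$ converges to $2\#\{j:s_j(\cH)>y\}$. This is the convergence of the individual gaps.\qed

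\appendix

\section{Proof of Proposition~\ref{prp.model}}\label{app.A}

\subsection{The unitary group}
Let $\Phi_t$ be the flow of the vector field $\alpha s(\varphi)\partial_\varphi$. For fixed $\varphi$, put
\[
u(t)=\int_0^ts(\Phi_{t'}\varphi)dt',\qquad\omega(t)=\exp\Bigl(\frac\alpha2\int_0^ts'(\Phi_{t'}\varphi)dt'\Bigr).
\]
Then $\Phi_t\varphi=\varphi+\alpha u(t)$, $\partial_\varphi\Phi_t=\omega(t)^2$ and $u'(t)=s(\varphi)\omega(t)^2$. We have
\[
iM=\alpha s\,\partial_\varphi+\tfrac12\alpha s'+i(1-\alpha k_0)s.
\]
This operator generates the unitary group $\psi\mapsto\omega\,e^{i(1-\alpha k_0)u}\,\psi\circ\Phi_t$. The group preserves $C^\infty(\T)$, which gives essential self-adjointness. In particular,
\begin{equation}\label{group}
\jap{e^{itM}e_k,e_k}=\int_\T\omega(t)e^{iX(k)u(t)}\frac{d\varphi}{2\pi}.
\end{equation}

Put $t_0=J^{2/3}$, and write $s=s(\varphi)$ from now on. For $\abs{t}\leq t_0$ and large $J$, we have $\omega\asymp1$, $\abs{\omega'}+\abs{\omega''}\leq C\alpha$, and
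\begin{equation}\label{flow}
\abs{u'(t)-s}\leq C\alpha\abs{ts},\qquad\abs{u(t)-ts}\leq C\alpha t^2\abs{s}\leq\tfrac12\abs{ts}.
\end{equation}
The factor $\abs{s}$ in these bounds is essential.

\subsection{Smoothing}
The expression to be estimated has the form $\int f\,d\nu$, where $\nu$ is a signed measure with total mass zero, total variation $O(w)$ and finite first moment. Put $\Psi(y)=\sum_{k\equiv\ell}\chi(k)^2e^{iX(k)y}$. By \eqref{group},
\[
\wh\nu(t):=\int e^{ity}d\nu(y)=\int_\T\bigl(\omega(t)\Psi(u(t))-\Psi(ts)\bigr)\frac{d\varphi}{2\pi}.
\]
Let $\phi$ be a Schwartz probability density with $\wh\phi$ supported in $[-1,1]$. Let $F$ be the distribution function of the convolution of $\nu$ with $t_0\phi(t_0\,\cdot)$. For $1$-Lipschitz $f$,
\begin{equation}\label{smooth}
\Bigl|\int f\,d\nu\Bigr|\leq\frac{Cw}{t_0}+\norm{F}_{L^1},\qquad\wh F(t)=i\int_\T\bigl(H_1(t)+H_2(t)\bigr)\frac{d\varphi}{2\pi},
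\end{equation}
where
\[
H_1(t)=\wh\phi(t/t_0)\frac{\Psi(u(t))-\Psi(ts)}t,\qquad H_2(t)=\wh\phi(t/t_0)\frac{\omega(t)-1}t\Psi(u(t)).
\]
We use the Carlson--Beurling inequality: the inverse Fourier transform of $H\in H^1(\R)$ has $L^1$ norm at most $C(\norm{H}_2\norm{H'}_2)^{1/2}$. We apply it to $H_1$ and $H_2$ for each $\varphi$ separately.

\subsection{Concluding the proof}
Put $\eps=\alpha w\asymp J^{-2/7}$. Summing by parts twice, we get
\begin{equation}\label{Psi}
\abs{\Psi^{(p)}(y)}\leq Cw(1+\eps\abs{y})^{-2},\qquad p=0,1,2,\quad\alpha\abs{y}\leq1.
\end{equation}
For $\abs{t}\leq t_0$ and large $J$, this applies to all $y$ between $u(t)$ and $ts$.

We have $\abs{H_2}+\abs{H_2'}\leq C\alpha w$. So $H_2$ contributes at most $C\alpha w\sqrt{t_0}\leq CwJ^{-2/3}$ to $\norm{F}_{L^1}$.

If $s=0$, then $H_1=0$. Otherwise put $v(t)=(1+\eps\abs{ts})^{-1}$ and $\Theta(t)=\Psi(u(t))-\Psi(ts)$. Then
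\[
\Theta'(t)=\Psi'(u)(u'-s)+\bigl(\Psi'(u)-\Psi'(ts)\bigr)s.
\]
By \eqref{flow} and \eqref{Psi},
\[
\abs{\Theta}\leq C\eps t^2\abs{s}v^2,\qquad\abs{\Theta'}\leq C\eps\abs{ts}(1+\abs{ts})v^2\leq C\abs{ts}v.
\]
It follows that $\abs{H_1}\leq Cv$ and $\abs{H_1'}\leq C\abs{s}v$. Since $\norm{v}_2^2=2/(\eps\abs{s})$, the factors $\abs{s}$ cancel:
\[
\bigl(\norm{H_1}_2\norm{H_1'}_2\bigr)^{1/2}\leq C\eps^{-1/2}\leq CJ^{1/7}=CwJ^{-4/7}.
\]
Substituting these bounds into \eqref{smooth} completes the proof.\qed

\section{Failure of the limit law for $a=1$}\label{app.B}

\begin{proposition}
For $n\geq4$ there is a non-positive $\sigma\in L^1(\Sigma)$ which satisfies \eqref{adm} with $a=b=1$, and for which $\lambda_i(\sigma)=-1$ for all $i$.
\end{proposition}

For this $\sigma$, all gaps in the $\ell$'th cluster equal $-1-E_\ell$, so \eqref{law} fails.

\begin{proof}
Let $\mathcal G(y,x)\asymp\abs{y-x}^{2-n}$, $y\in\overline\Omega$, $x\in\Sigma$, be the Neumann Green function of $1-\Delta$. Choose disjoint balls $B(x_j,2t_j)$ with centres on $\Sigma$. Let $\rho_j\geq0$ be a smooth function on $\Sigma$ with integral $2^{-j}$, supported in $B(x_j,\eps_j)$, where $\eps_j<t_j/4$. Put
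\[
\rho=\sum_{j\geq1}\rho_j,\qquad\psi=\int_\Sigma\mathcal G(\cdot,x)\rho(x)dx\geq c>0,\qquad\sigma=-\rho/\psi\in L^1(\Sigma).
\]
Then $(1-\Delta)\psi=0$ and $\partial_{\rm n}\psi=\rho$. If $\psi$ is smooth near the support of $u$, integration by parts gives
\begin{equation}\label{gs}
h[\sigma](u)+\norm{u}^2=\int_\Omega\psi^2\abs{\nabla(u/\psi)}^2.
\end{equation}
Apply this identity with $\rho$ replaced by its partial sums, for which $\psi$ is smooth and smaller. By monotone convergence, $h[\sigma](u)\geq-\norm{u}^2$ for all $u\in C^\infty(\overline\Omega)$. This is \eqref{adm} with $a=b=1$.

Now let $u_j=\chi_j\psi$, where the smooth cutoff $\chi_j$ equals $1$ on $B(x_j,t_j/2)$ and is supported in $B(x_j,t_j)$. The right hand side of \eqref{gs} for $u_j$ is bounded by a constant $C_j$ independent of $\eps_1,\eps_2,\dots$. For $n\geq4$ the function $\mathcal G(\cdot,x_j)$ is not square integrable near $x_j$. Hence $\norm{u_j}\to\infty$ as $\eps_j\to0$, uniformly in the other parameters. Choose $\eps_j$ so that $\norm{u_j}^2\geq jC_j$. The $u_j$ have disjoint supports, and their Rayleigh quotients tend to $-1$. So every min-max value equals $-1$.
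\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz, I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BS} M.~Sh.~Birman, M.~Solomyak, \emph{Double operator integrals in a Hilbert space}, Integral Equations Operator Theory \textbf{47} (2003), 131--168.

\bibitem{FL} R.~L.~Frank, S.~Larson, \emph{Spectral asymptotics for Robin Laplacians on Lipschitz sets}, Funct. Anal. Appl. \textbf{59} (2025), 277--296; arXiv:2410.22238.

\bibitem{G} V.~Guillemin, \emph{Some spectral results for the Laplace operator with potential on the $n$-sphere}, Adv. Math. \textbf{27} (1978), 273--286.

\bibitem{KMS} M.~Kac, W.~L.~Murdock, G.~Szeg\H o, \emph{On the eigen-values of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{PW} A.~Pushnitski, I.~Wigman, \emph{Eigenvalue clusters for the hemisphere Laplacian with variable Robin condition}, Probab. Math. Phys. \textbf{6} (2025), 81--109; arXiv:2309.07044.

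\bibitem{RW} Z.~Rudnick, I.~Wigman, \emph{On the Robin spectrum for the hemisphere}, Ann. Math. Qu\'e. \textbf{46} (2022), 121--137; arXiv:2008.12964.

\bibitem{RWY} Z.~Rudnick, I.~Wigman, N.~Yesha, \emph{Differences between Robin and Neumann eigenvalues}, Comm. Math. Phys. \textbf{388} (2021), 1603--1635; arXiv:2008.07400.

\bibitem{TV} L.~E.~Thomas, C.~Villegas-Blas, \emph{Singular continuous limiting eigenvalue distributions for Schr\"odinger operators on a 2-sphere}, J. Funct. Anal. \textbf{141} (1996), 249--273.

\bibitem{TZ} E.~E.~Tyrtyshnikov, N.~L.~Zamarashkin, \emph{Toeplitz eigenvalues for Radon measures}, Linear Algebra Appl. \textbf{343--344} (2002), 345--354.

\bibitem{U} A.~Uribe, \emph{A symbol calculus for a class of pseudodifferential operators on $S^n$ and band asymptotics}, J. Funct. Anal. \textbf{59} (1984), 535--556.

\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

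\bibitem{W} A.~Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. \textbf{44} (1977), 883--892.

\bibitem{ZT} N.~L.~Zamarashkin, E.~E.~Tyrtyshnikov, \emph{Distribution of eigenvalues and singular values of Toeplitz matrices under weakened conditions on the generating function}, Sb. Math. \textbf{188} (1997), 1191--1201.

\end{thebibliography}

\end{document}
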